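\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\bbc{{\mathbb C}}\def\bbp{{\mathbb P}}\def\bbr{{\mathbb R}}\def\bbt{{\mathbb T}}
\def\bfl{{\bf l}}\def\bfv{{\bf v}}\def\bfw{{\bf w}}
\def\gt{{\mathfrak t}}
\def\cale{{\mathcal E}}\def\calf{{\mathcal F}}\def\calg{{\mathcal G}}
\def\caln{{\mathcal N}}\def\cals{{\mathcal S}}\def\cald{{\mathcal D}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\Fut}{Fut}

\begin{document}

\title{Constant Scalar Curvature on the $S^{2k+1}_\bfw$ Sasaki Join}
\author{Claude}
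\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a quasi-regular Sasaki manifold of constant scalar curvature (cscS). Boyer and T{\o}nnesen-Friedman proved that every join of $M$ with a weighted $3$-sphere carries a cscS metric. We prove this for weighted spheres $S^{2k+1}_\bfw$ of every dimension. In fact, a ray in the $\bfw$-cone of the join is cscS exactly when its Futaki invariant vanishes, and the metric is then explicit (Theorem \ref{main}). There are finitely many such rays. There is exactly one if the transverse scalar curvature of $M$ is below an explicit positive bound, and there are exactly $2^{k+1}-1$ if it is large (Theorem \ref{count}). For $k=1$ we determine their number for all values of the parameters. We also show that the exhaustion of the $\bfw$-cone by extremal metrics, known for $k=1$, fails for every $k\geq 2$.
\end{abstract}

\maketitle

\section*{Introduction}
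Constant scalar curvature is preserved by products of K\"ahler manifolds. For the Sasaki counterpart of the product, the join, the matter is more delicate. A Sasaki manifold comes with a whole cone of Reeb fields; the join is formed with one of them, while a cscS metric may belong to another. Indeed, two manifolds with cscS rays can have a join with none \cite{BT26}. In the opposite direction, joins with round spheres of large dimension can create cscS metrics \cite{ALP26}.

Against this background the weighted $3$-sphere behaves remarkably well. Let $M^{2d+1}$ be quasi-regular and cscS. Then every join $M\star_\bfl S^3_\bfw$ has a cscS ray in its $2$-dimensional $\bfw$-cone. This was proved by Boyer and T{\o}nnesen-Friedman, in \cite{BT16} for regular $M$ and in \cite[Theorem 3.2]{BT19} in general. Their theorem also gives at least three cscS rays when the transverse scalar curvature of $M$ is positive and $l^\infty$ is large, and an extremal metric on every ray when it is nonnegative. An upper bound of $2d+1$ cscS rays is given in \cite[Lemma 3.4]{BT20}. These results rest on an ordinary differential equation. For spheres of higher dimension, existence is known in cases that reduce to such an equation, as for the fiber joins of \cite{BT23}, and in Einstein cases \cite{FOW09,AJL23}.

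Here we treat $M\star_\bfl S^{2k+1}_\bfw$ for all $k\geq1$, all $\bfl$ and $\bfw$, and either sign of the scalar curvature. The equation is now a fourth order nonlinear PDE on a $k$-simplex. Theorem \ref{main} shows that it can be solved explicitly whenever the Futaki invariant vanishes. The cscS rays in the $\bfw$-cone are thereby identified with the critical points of an elementary proper function, so at least one exists. Theorem \ref{count} shows that there are at most $(d+1)^{k+1}-d^{k+1}$ of them, exactly one in an explicit range that includes nonpositive scalar curvature and the Einstein case, and exactly $2^{k+1}-1$ for positive scalar curvature and large $l^\infty$. Finiteness is not known for general Sasaki cones; see \cite{BHLT19}. For $k=1$ the bound $2d+1$ improves to $3$, and Theorem \ref{k1} gives the exact threshold. The remaining assertion of \cite[Theorem 3.2]{BT19}, exhaustion by extremal metrics, is false for $k\geq2$ (Theorem \ref{nonext}). One natural question stays open. We prove the optimal upper bound $2^{k+1}-1$ only when $d=1$, $k=1$ or $\bfw=(1,\dots,1)$.

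For generic Reeb fields our metrics belong locally to the family with a Hamiltonian $2$-form of order $k$ discovered by Apostolov, Calderbank and Gauduchon \cite{ACG06}; see also \cite{ACGT04}. Members of this family were used for Sasaki--Einstein metrics in \cite{LPV05} and for complete metrics on direct sums of line bundles in \cite{Cif24}. For $k\geq2$ this ansatz has too few parameters to fit an arbitrary Reeb field. The point of the present paper is that it fits precisely those with vanishing Futaki invariant, that positivity is then automatic, and that the solution persists where its separating coordinates degenerate.

\section{Brief Review of Sasaki Geometry}
We refer to \cite{BG08} for background. All Sasaki manifolds are compact and connected, and orbifolds are allowed. A Sasakian structure in dimension $2n+1$ is given by a radial function $r$ on its K\"ahler cone. The Reeb field is $\xi=J(r\partial_r)$ and the contact form is $\eta=d^c\log r$, where $d^c\log|z|=d\arg z$. We take $d\eta$ as transverse K\"ahler form, and write $s^T$ for its scalar curvature and $\bar s$ for the mean of $s^T$. The structure is \emph{cscS} if $s^T$ is constant and \emph{extremal} if $s^T$ is a Killing potential.

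\subsection{The Sasaki Cone}
Fix a maximal torus $\bbt$ of automorphisms, with Lie algebra $\gt$ and Sasaki cone $\gt^+$. For $\xi\in\gt^+$ let $\cals(\xi)$ be the set of structures given by $\bbt$-invariant radial functions with Reeb field $\xi$. Any two differ by an isotopy $\eta\mapsto\eta+d^c\varphi$. The ray of $\xi$ is called cscS, or extremal, if $\cals(\xi)$ contains such a structure. The Futaki invariant
$$\Fut_\xi(K)=\int (s^T-\bar s)\,\eta(K)\,\eta\wedge(d\eta)^n,\qquad K\in\gt,$$
is independent of the structure in $\cals(\xi)$ \cite{BGS08,FOW09}; the proof is an integration by parts and holds on orbifolds. Hence it vanishes on cscS rays.

\subsection{Toric Structures}\label{toric}
We use the following facts from \cite{Abr10,MSY06,Leg11}. A toric Sasaki manifold with Reeb field $\xi$ has a moment polytope $Q=\{L_j\geq0\}$ with distinguished affine labels $L_j$. Put $U_0=\frac12\sum L_j\log L_j$. A \emph{symplectic potential} is a function $U$ such that $U-U_0$ is smooth on the closed polytope and $\Hess U\geq\epsilon\Hess U_0$ in the interior for some $\epsilon>0$. The Legendre transform sends symplectic potentials onto $\cals(\xi)$. The matrix $H=(\Hess U)^{-1}$ is smooth on $Q$ and $s^T=-\sum H^{ij}_{,ij}$. On the facet $L_j=0$ one has $H(dL_j,\cdot)=0$ and $dH(dL_j,dL_j)=2\,dL_j$. As in \cite{Don02}, this gives for smooth functions $\phi,\varrho$
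\begin{equation}\label{ibp}
-\int_Q\phi\sum(\varrho H^{ij})_{,ij}\,dx=2\int_{\partial Q}\phi\varrho\,d\sigma-\int_Q\langle H,\Hess\phi\rangle\varrho\,dx,
\end{equation}
where $|dL_j\wedge d\sigma|=dx$ on the facet $L_j=0$.

\section{The $S^{2k+1}$-Join Construction}
\subsection{The Construction}
Throughout, $M$ is a quasi-regular cscS manifold or orbifold of dimension $2d+1\geq3$. Its Reeb field generates a circle action $\mathcal A$ of period $2\pi$ with quotient $N$. We write the scalar curvature of $(N,d\eta_M)$ as $2A_Nd$, so that $A_N=d+1$ for the round sphere.

Let $k\geq1$ and $n=d+k$. Let $\bfl=(l^0,l^\infty)$ and $\bfw=(w_0,\dots,w_k)$ be vectors of positive integers, each with greatest common divisor $1$, and put $|\bfw|=\sum w_j$. The join $M_{\bfl,\bfw}=M\star_\bfl S^{2k+1}_\bfw$ is the quotient of $M\times S^{2k+1}$ by the action
$$(q;z_0,\dots,z_k)\mapsto\bigl(\mathcal A(l^\infty\theta,q);e^{-il^0w_0\theta}z_0,\dots,e^{-il^0w_k\theta}z_k\bigr).$$
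If $M$ is smooth of order $\Upsilon$, the join is smooth exactly when $\gcd(l^\infty\Upsilon,l^0w_0\cdots w_k)=1$ \cite[Proposition 7.6.6]{BG08}. Its cone is $C=\bigl(C(M)\times(\bbc^{k+1}\setminus0)\bigr)/\bbc^*$.

Let $K_j$ generate the rotation of $z_j$, and let $\gt_\bfw$ be the span of the $K_j$. The \emph{$\bfw$-cone} $\gt^+_\bfw$ consists of the Reeb fields $\xi_\bfv=\sum v_jK_j$ with all $v_j>0$. It is the whole Sasaki cone when $N$ has no Hamiltonian symmetries. The data $M$ and $\bfl$ will enter only through $d$ and the number
$$a=\frac{l^\infty A_N}{l^0}.$$
Put $\eta_N=(l^0/l^\infty)\eta_M$. The metric $g_N$ with K\"ahler form $\omega_N=d\eta_N$ has scalar curvature $2ad$. The functions $\rho_j=r_M^{l^0w_j/l^\infty}|z_j|$ descend to $C$, and
$$\theta_j:=d^c\log\rho_j=d\arg z_j+w_j\eta_N.$$

\subsection{The Transverse K\"ahler Structure}
Let $\Delta=\{x\in\bbr^{k+1}: x_j\geq0,\ \sum x_j=1\}$, with affine coordinates $x_1,\dots,x_k$ and measure $dx=dx_1\cdots dx_k$. Let $dx^{(j)}$ be the analogous measure on the facet $\Delta_j=\{x_j=0\}$. The moment polytope of $(S^{2k+1},\xi_\bfv)$ is $\Delta$ with labels $x_j/v_j$, and its boundary measure is $v_j\,dx^{(j)}$. We set
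$$u_j=\frac{w_j}{v_j},\qquad p(x)=\sum_j u_jx_j,\qquad \Ab(U)=-\frac1{p^{d}}\sum_{i,j=1}^k(p^dH^{ij})_{,ij}.$$

\begin{lemma}\label{ansatz}
Every symplectic potential $U$ for $(\Delta,x_j/v_j)$ determines a structure in $\cals(\xi_\bfv)$ on $M_{\bfl,\bfw}$. It satisfies $\eta(K_j)=x_j/v_j$, its volume form pushes forward to a constant multiple of $p^d\,dx$, and
\begin{equation}\label{scal}
s^T=\frac{2ad}{p}+\Ab(U).
\end{equation}
\end{lemma}

\begin{proof}
By Section \ref{toric}, the Legendre transform
$$\log r=\max_{x\in\Delta}\Bigl(\sum_j\frac{x_j}{v_j}\log|z_j|-U(x)\Bigr)$$
defines a smooth radial function on $\bbc^{k+1}\setminus0$ with Reeb field $\xi_\bfv$. The maximum is attained at the moment map $x(z)$. Replacing $|z_j|$ by $\rho_j$ gives a smooth invariant function on $C$ with $\eta=d^c\log r=\sum x_j\theta_j/v_j$.

Along $r_M=1$, the tangent space of $C$ is identified complex linearly with $\ker\eta_M\oplus\bbc^{k+1}$. There $d\eta$ is the direct sum of $p\,\omega_N$ and the transverse form of the sphere. Since $p>0$, the function $r$ is a radial function on $C$. Over the interior of $\Delta$ the transverse metric is
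$$g^T=p\,g_N+\sum U_{,ij}\,dx_i\,dx_j+\sum H^{ij}\vartheta_i\vartheta_j,\qquad \vartheta_i=\frac{\theta_i}{v_i}-\frac{\theta_0}{v_0},\qquad d\vartheta_i=p_{,i}\,\omega_N .$$
This is the generalized Calabi ansatz. The volume form and \eqref{scal} are given by the local formulas for that ansatz \cite[Section 2]{ACGT11}.
\end{proof}

Define a signed measure on $\Delta$ by
$$d\mu=2\sum_jv_j\,p^d\,dx^{(j)}+2ad\,p^{d-1}dx .$$
Then \eqref{ibp} and \eqref{scal} give
\begin{equation}\label{ibp2}
\int\phi\,s^Tp^d\,dx=\int\phi\,d\mu-\int\langle H,\Hess\phi\rangle\,p^d\,dx .
\end{equation}

\subsection{The Futaki Invariant}
Let $h_m=h_m(u)$ be the complete symmetric polynomials, defined by $\sum h_mt^m=\prod_j(1-u_jt)^{-1}$ and $h_{-1}=0$. With $\partial_j=\partial/\partial u_j$ we have
\begin{equation}\label{hid}
\partial_jh_{m+1}=h_m+u_j\partial_jh_m=\sum_{i=0}^mh_iu_j^{m-i},\qquad \sum_j\partial_jh_{m+1}=(m+k+1)h_m .
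\end{equation}
Define
\begin{equation}\label{E}
\begin{gathered}
\cale(u)=X\log h_{d+1}(u)+Y\log h_d(u)-\sum_jw_j\log u_j,\\
X=|\bfw|-\frac{ad}{d+1},\qquad Y=a-|\bfw| .
\end{gathered}
\end{equation}
Note that $(d+1)X+dY=|\bfw|$ and $X+Y=a/(d+1)$. The first identity says that $\cale$ is invariant under scaling, so it is a function on rays.

By Lemma \ref{ansatz} and \eqref{ibp2}, $\Fut_{\xi_\bfv}(K_i)$ is a positive multiple of
$$\calf_i=\frac{\int x_i\,d\mu-\bar s\int x_i\,p^d\,dx}{2\int p^d\,dx}.$$

\begin{lemma}\label{futaki}
We have
$$\calf_i=\partial_i\cale-\frac{\partial_ih_{d+1}}{(n+1)h_d}\sum_j\partial_j\cale .$$
In particular, $\Fut_{\xi_\bfv}$ vanishes on $\gt_\bfw$ if and only if $u$ is a critical point of $\cale$.
\end{lemma}

\begin{proof}
Dirichlet's integral gives $\int p^m\,dx=m!\,h_m/(m+k)!$. Put $V=\int p^d\,dx$. Differentiating in $u_i$, we get
\begin{equation}\label{moments}
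\int x_i\,p^d\,dx=V\frac{\partial_ih_{d+1}}{(n+1)h_d},\qquad d\cdot\!\int x_i\,p^{d-1}dx=V\frac{\partial_ih_d}{h_d}.
\end{equation}
Let ${\bf e}_i$ be the $i$th basis vector, and apply the divergence theorem to the field $x_ip^d(\bfv-|\bfv|{\bf e}_i)$ on $\Delta$. Using \eqref{hid} and \eqref{moments},
\begin{align*}
\frac1V\sum_jv_j\int_{\Delta_j}x_i\,p^d\,dx^{(j)}&=|\bfv|-v_i-(|\bfw|-|\bfv|u_i)\frac{\partial_ih_d}{h_d}\\
&=-v_i-|\bfw|\frac{\partial_ih_d}{h_d}+|\bfv|\frac{\partial_ih_{d+1}}{h_d}.
\end{align*}
Hence $\calf_i=\partial_i\cale+c\,\partial_ih_{d+1}$ with $c$ independent of $i$. The identity $\sum\calf_i=0$ determines $c$ and gives the formula. If all $\calf_i$ vanish, multiply by $u_i$ and sum. Since $\sum u_i\partial_i\cale=0$, we get $c=0$, and so $d\cale=0$.
\end{proof}

\section{CSC Metrics on the $S^{2k+1}_\bfw$-Join}
\subsection{Explicit Potentials}
Given a nonzero vector $u$ with nonnegative entries and real numbers $c_0,c_1$, put
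\begin{equation}\label{psi}
\gamma_m=c_0h_m+c_1h_{m-1},\qquad \psi(s)=\sum_{m=0}^d\gamma_ms^{d-m}.
\end{equation}
By \eqref{hid},
\begin{equation}\label{psiu}
\psi(u_j)=c_0\,\partial_jh_{d+1}+c_1\,\partial_jh_d .
\end{equation}

\begin{lemma}\label{descartes}
The sequence $\gamma_m/h_m$ is monotone, and it is nonincreasing if $c_1\leq0$. Hence the coefficients of $\psi$ change sign at most once. If $\psi\not\equiv0$, it has at most one positive zero, counted with multiplicity.
\end{lemma}

\begin{proof}
By the Jacobi--Trudi identity, $h_m^2-h_{m-1}h_{m+1}$ is a Schur polynomial and so is nonnegative. Thus $h_{m-1}/h_m$ is nondecreasing. Now apply Descartes' rule of signs.
\end{proof}

Now let all $u_j>0$. Put $\beta_j=1/u_j$, $B={\rm diag}(\beta_j)$, $I=[\min\beta_j,\max\beta_j]$ and $\Theta(t)=\psi(1/t)$. For $x$ in the interior of $\Delta$ consider the unit vector $\zeta=(\sqrt{x_0},\dots,\sqrt{x_k})$. Let $B_x$ be the compression of $B$ to $\zeta^\perp$. It is symmetric, with spectrum in $I$. Finally put
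$$\ell_t(x)=\sum_j\frac{x_j}{t-\beta_j}.$$

\begin{proposition}\label{explicit}
Suppose that $v_j:=\psi(u_j)>0$ for all $j$. Then $\Theta>0$ on $I$. Let $\Gamma$ be a positively oriented contour around $I$, symmetric under conjugation, on and inside which $1/\Theta$ is holomorphic. Then
\begin{equation}\label{U}
U=\sum_j\frac{x_j\log x_j}{2v_j}-\frac1{4\pi i}\oint_\Gamma\frac{\ell_t\log\bigl((t-\beta_0)\ell_t\bigr)}{\Theta(t)}\,dt
\end{equation}
is a symplectic potential for $(\Delta,x_j/v_j)$, and
\begin{gather}
\Hess U=2\,\langle\Theta(B_x)^{-1}d\zeta,d\zeta\rangle,\label{hess}\\
\Ab(U)=2n(n+1)\gamma_d-\frac{2d(d+1)\gamma_{d+1}}{p}.\label{Ab}
\end{gather}
\end{proposition}

\begin{proof}
The function $\Theta$ is positive at both ends of $I$, hence on $I$ by Lemma \ref{descartes}. For complex $t\notin I$, the numbers $1/(t-\beta_j)$ lie in a sector of angle less than $\pi$. So $(t-\beta_0)\ell_t\notin(-\infty,0]$ for every $x\in\Delta$. With the principal logarithm, the integral term of \eqref{U} is therefore real and smooth on the closed simplex.

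Put $R=(t-B)^{-1}$, so that $\ell_t=\langle R\zeta,\zeta\rangle$. On $\zeta^\perp$ we have
$$(t-B_x)^{-1}=R-\ell_t^{-1}\langle R\,\cdot\,,\zeta\rangle R\zeta ,$$
and hence
$$4\langle(t-B_x)^{-1}d\zeta,d\zeta\rangle=\sum_j\frac{dx_j^2}{x_j(t-\beta_j)}-\frac{(d\ell_t)^2}{\ell_t}.$$
Integrate this against $dt/(4\pi i\,\Theta(t))$ over $\Gamma$. Since $\Theta(\beta_j)=v_j$ and $\ell_t$ is affine in $x$, the result is \eqref{hess}. In particular
$$\Hess U\geq(\max_I\Theta)^{-1}\sum_j\frac{dx_j^2}{2x_j},$$
so $U$ is a symplectic potential.

It remains to prove \eqref{Ab}. For fixed $c_0,c_1,\Gamma$ and interior $x$, both sides depend continuously on $u$. So we may assume $\beta_0<\dots<\beta_k$. Put $P(t)=\prod_j(t-\beta_j)$. Then
$$\ell_t=\frac{\prod_{i=1}^k(t-t_i)}{P(t)},\qquad x_j=\frac{\prod_i(\beta_j-t_i)}{P'(\beta_j)},\qquad p=-\ell_0=\frac{t_1\cdots t_k}{\beta_0\cdots\beta_k},$$
where the zeros $t_i\in(\beta_{i-1},\beta_i)$ are coordinates on the interior of $\Delta$. Let $\delta_i=\prod_{l\neq i}(t_i-t_l)$. The vector $\partial\zeta/\partial t_i=\frac12(t_i-B)^{-1}\zeta$ is an eigenvector of $B_x$ with eigenvalue $t_i$. Its squared length is $-\frac14\partial_t\ell_t|_{t=t_i}=-\delta_i/(4P(t_i))$. So \eqref{hess} gives
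$$H=-2\sum_i\frac{F(t_i)}{t_i^d\,\delta_i}\,\partial_{t_i}\otimes\partial_{t_i},\qquad F(t)=P(t)\sum_{m=0}^d\gamma_mt^m .$$

Since $x$ is affine in each $t_i$ separately, $\Hess\phi(\partial_{t_i},\partial_{t_i})=\partial_{t_i}^2\phi$. Moreover $dx$ is a constant multiple of $\mathcal V\,dt_1\cdots dt_k$, where $\mathcal V$ is the Vandermonde determinant, and $p^d\mathcal V/(t_i^d\delta_i)$ is independent of $t_i$. For compactly supported $\phi$ we can thus integrate $\int\langle H,\Hess\phi\rangle p^d\,dx$ by parts twice in each $t_i$. This yields
\begin{equation}\label{divdiff}
\Ab(U)=2\sum_i\frac{F''(t_i)}{t_i^d\,\delta_i},
\end{equation}
which is twice the divided difference of $F''(t)/t^d$ at $t_1,\dots,t_k$.

Now $\sum_{m\geq0}\gamma_mt^m=(c_0+c_1t)P(0)/P(t)$, so
$$F(t)=P(0)\bigl(c_0+c_1t-\gamma_{d+1}t^{d+1}\bigr)+O(t^{d+2}).$$
Also $F$ has degree at most $n+1$, and the coefficient of $t^{n+1}$ is $\gamma_d$. Therefore
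$$\frac{F''(t)}{t^d}=-\frac{d(d+1)\gamma_{d+1}P(0)}{t}+n(n+1)\gamma_d\,t^{k-1}+\bigl(\text{a polynomial of degree}<k-1\bigr).$$
The divided difference of $t^{k-1}$ is $1$, and lower powers contribute $0$. That of $P(0)/t$ is $(-1)^{k-1}P(0)/(t_1\cdots t_k)=1/p$. This proves \eqref{Ab}.
\end{proof}

\subsection{Constant Scalar Curvature}
We can now prove the main result.

\begin{theorem}\label{main}
Let $M$ be a quasi-regular cscS manifold or orbifold, and let $M_{\bfl,\bfw}=M\star_\bfl S^{2k+1}_\bfw$ with $k\geq1$ and $\bfl,\bfw$ arbitrary. For $\xi_\bfv\in\gt^+_\bfw$ the following are equivalent:
\begin{enumerate}
\item the ray of $\xi_\bfv$ is cscS;
\item $\Fut_{\xi_\bfv}$ vanishes on $\gt_\bfw$;
\item $u=(w_j/v_j)$ is a critical point of the function $\cale$ in \eqref{E}.
\end{enumerate}
In that case a cscS structure is given by the potential \eqref{U} with $c_0=X/h_{d+1}(u)$ and $c_1=Y/h_d(u)$, and it has $s^T=2n(n+1)\gamma_d$. The $\bfw$-cone always contains at least one cscS ray.
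\end{theorem}

\begin{proof}
Clearly (1) implies (2), and (2) is equivalent to (3) by Lemma \ref{futaki}. Assume (3) and choose $c_0,c_1$ as stated. By \eqref{psiu}, the equations $\partial_j\cale=0$ say exactly that $\psi(u_j)=v_j$. So Proposition \ref{explicit} gives a symplectic potential with the right labels. Since $\gamma_{d+1}=X+Y=a/(d+1)$, the terms in $1/p$ in \eqref{scal} and \eqref{Ab} cancel. This proves (1).

For the last assertion normalize $u\in\Delta$. The polynomials $h_d$ and $h_{d+1}$ are positive on the closed simplex, while $-\sum w_j\log u_j$ tends to $+\infty$ at its boundary. So $\cale$ has a minimum in the interior.
\end{proof}

\begin{remark}
For $k=1$ the existence statement is that of \cite[Theorem 3.2]{BT19}. For $k=1$ and regular $M$, the equivalence of (1) and (2) goes back to \cite{BT16,BHLT17}.
\end{remark}

\section{The Number of CSC Rays}
Let $\caln$ be the number of cscS rays in $\gt^+_\bfw$, that is, the number of critical rays of $\cale$. Rays that differ by a permutation of coordinates with equal weights are counted separately.

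\begin{theorem}\label{count}
For every join as in Theorem \ref{main} the following hold.
\begin{enumerate}
\item If $l^\infty A_N\leq\frac{d+1}{d}\,l^0|\bfw|$, then $\caln=1$. This includes all cases with $A_N\leq0$.
\item If $l^\infty A_N/l^0$ exceeds a constant depending only on $d$ and $\bfw$, then $\caln=2^{k+1}-1$.
\item In all cases $1\leq\caln\leq(d+1)^{k+1}-d^{k+1}$.
\item If $d=1$, or $k=1$, or $\bfw=(1,\dots,1)$, then $\caln\leq2^{k+1}-1$.
\end{enumerate}
\end{theorem}

In the proof we regard $a$ as a real parameter. This is legitimate because \eqref{ibp2}, the formula of Lemma \ref{futaki} and Proposition \ref{explicit} are statements about the simplex, with $s^T$ defined by \eqref{scal}.

\subsection{Uniqueness}
The hypothesis of (1) says that $X\geq0$. For $m\geq1$ the function $\log h_m(e^{y_0},\dots,e^{y_k})$ is strictly convex modulo the direction $(1,\dots,1)$. So if also $Y\geq0$, the critical ray is unique. For $Y<0$ we need the following lemma. Its first step is the second variation of the Einstein--Hilbert functional; compare \cite{Leg11,BHLT17,AC21}.

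\begin{lemma}\label{nondeg}
If $Y\leq0$, every critical ray of $\cale$ is nondegenerate.
\end{lemma}

\begin{proof}
Let $u$ be a degenerate critical point, and let $H$ belong to the cscS potential of Theorem \ref{main}. There is a nonconstant function $\lambda=\sum\lambda_jx_j$ on $\Delta$ such that $d\cale=O(\epsilon^2)$ along the path $v_j(\epsilon)=(1+\epsilon\lambda_j)v_j$. By scale invariance we may add a constant to $\lambda$, so assume $\int\lambda\,p^d\,dx=0$. By Lemma \ref{futaki}, $\calf_i=O(\epsilon^2)$ along the path.

Put $f=1+\epsilon\lambda$, and pull back the data of $\bfv(\epsilon)$ by the projective map $x_j\mapsto(1+\epsilon\lambda_j)x_j/f$. Affine functions become affine functions divided by $f$. Up to a common constant factor, $d\mu$ becomes $f^{-n}d\mu$ and $p^d\,dx$ becomes $f^{-n-1}p^d\,dx$. Therefore
$$\int\lambda f^{-n-1}d\mu-\bar s(\epsilon)\int\lambda f^{-n-2}p^d\,dx=O(\epsilon^2).$$
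Differentiating at $\epsilon=0$ gives $(n+1)\int\lambda^2d\mu=(n+2)\bar s\int\lambda^2p^d\,dx$. By \eqref{ibp2} with $\phi=\lambda^2$, this means
\begin{equation}\label{deg}
2(n+1)\int H(d\lambda,d\lambda)\,p^d\,dx=\bar s\int\lambda^2p^d\,dx .
\end{equation}
Hence $\bar s=2n(n+1)\gamma_d$ is positive.

Apply Proposition \ref{explicit} to the same $u$ with $(\hat c_0,\hat c_1)=(\gamma_d/h_d,0)$, and mark the resulting objects by hats. Since $c_1\leq0$, Lemma \ref{descartes} gives $\gamma_m\geq\hat\gamma_m$ for $m\leq d$. Thus $H\geq\hat H$ by \eqref{hess}. Let $\bar x$ be the barycenter of $p^d\,dx$. By \eqref{psiu} and \eqref{moments},
$$\hat\gamma_d=\gamma_d,\qquad 2\hat v_j=\frac{\bar s}{n}\,\bar x_j,\qquad 2(d+1)\hat\gamma_{d+1}=\frac{\bar s}{n}\,p(\bar x).$$
So \eqref{ibp} and \eqref{Ab} give
\begin{align*}
\int\langle\hat H,\Hess\phi\rangle p^d\,dx&=\frac{\bar s}{n}\Bigl(\sum_j\bar x_j\int_{\Delta_j}\phi\,p^d\,dx^{(j)}+\int\phi\,\bigl(p(\bar x)\,d\cdot p^{d-1}-n\,p^d\bigr)dx\Bigr)\\
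&=\frac{\bar s}{n}\int\langle d\phi,x-\bar x\rangle\,p^d\,dx .
\end{align*}
The last step is the divergence theorem for $\phi\,p^d(x-\bar x)$. Take $\phi=\lambda^2$ and use $\lambda(\bar x)=0$. We obtain $\int H(d\lambda,d\lambda)p^d\,dx\geq(\bar s/n)\int\lambda^2p^d\,dx$, which contradicts \eqref{deg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}(1)]
At a critical point $u\in\Delta$ we have
$$w_j=u_j\,\partial_j(X\log h_{d+1}+Y\log h_d)\leq Cu_j,$$
with $C$ locally bounded in $a$. So for $a$ in a bounded set, the critical points stay in a compact subset of the open simplex. By Lemma \ref{nondeg} and the implicit function theorem, their number is constant for $a\leq|\bfw|$. It equals $1$ at $a=|\bfw|$, by convexity.
\end{proof}

\subsection{Large Scalar Curvature}
\begin{proof}[Proof of Theorem \ref{count}(2)]
Put $\epsilon=(d+1)/a$ and $\calg=(d+1)\log h_d-d\log h_{d+1}$. The critical point equations on $\Delta$ read
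$$\Psi_j(u,\epsilon):=u_j\,\partial_j\bigl(\calg+\epsilon|\bfw|\log(h_{d+1}/h_d)\bigr)-\epsilon w_j=0 .$$
Since $\sum\Psi_j=0$, this is a smooth family of vector fields on a neighborhood of the closed simplex in its hyperplane.

Take $\epsilon=0$. By \eqref{psiu}, $\partial_j\calg=\psi(u_j)$ with $c_0=-d/h_{d+1}$ and $c_1=(d+1)/h_d$. The sequence $m!\,h_m=\int_{\bbr_+^{k+1}}(u\cdot y)^me^{-\sum y_j}dy$ is strictly log-convex by the Cauchy--Schwarz inequality. Hence
$$\psi(0)=\gamma_d=\frac{(d+1)h_{d-1}}{h_d}-\frac{d\,h_d}{h_{d+1}}>0 .$$
By Lemma \ref{descartes}, the nonzero coordinates of a zero of $\Psi(\cdot,0)$ are all equal. So every zero in $\Delta$ is the barycenter of one of its $2^{k+1}-1$ nonempty faces. By symmetry each barycenter is a zero.

These zeros are nondegenerate. Let $u$ be the barycenter with support $J$, let $s=1/|J|$, and let $\dot u$ lie in the kernel of the linearization. For $j\notin J$ we have $\dot\Psi_j=\gamma_d\dot u_j$, so $\dot u$ is supported in $J$. Since $\sum\dot u_j=0$, the symmetric functions $\gamma_m$ are stationary in the direction $\dot u$. So $\dot\Psi_j=s\psi'(s)\dot u_j$ for $j\in J$. By Lemma \ref{descartes} the zero $s$ of $\psi$ is simple, and therefore $\dot u=0$.

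For small $\epsilon>0$ there is thus exactly one zero near each barycenter, and by compactness there are no others in $\Delta$. For $j\notin J$ the factor multiplying $u_j$ in $\Psi_j$ is close to $\gamma_d>0$, so $\Psi_j=0$ forces $u_j>0$. Hence all these zeros lie in the open simplex.
\end{proof}

\subsection{Upper Bounds}
By part (1) we may assume $X<0$, and then $Y>0$. The proof of (3) follows the method of \cite{CHKS06} for counting critical points of a product of powers of polynomials.

\begin{proof}[Proof of Theorem \ref{count}(3)]
We claim that the divisor $D=\{u_0\cdots u_k\,h_d\,h_{d+1}=0\}$ in $\bbc\bbp^k$ has simple normal crossings. The restriction of $h_m$ to a coordinate subspace is the complete symmetric polynomial in the remaining variables. So it suffices to check the claim, for any number of variables, at points with all $u_j\neq0$.

At such a point, if $\nabla h_{m+1}=0$, then \eqref{hid} gives $h_m=0$ and $\nabla h_m=0$. Since $\nabla h_1\neq0$, it follows that $\nabla h_m\neq0$ for all $m\geq1$. Next suppose that $h_d=h_{d+1}=0$ and $\nabla h_{d+1}=c\nabla h_d$. Then $(u_j-c)\partial_jh_d=0$ by \eqref{hid}. The derivatives $\partial_jh_d$ with $u_j=c$ are all equal, and Euler's identity $\sum u_j\partial_jh_d=0$ forces them to vanish too. So $\nabla h_d=0$, a contradiction. This proves the claim.

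The form $d\cale$ is a section of $\Omega^1(\log D)$. Its residues $X$, $Y$ and $-w_j$ are nonzero, so it has no zeros on $D$. Its zero set is a projective variety that misses a hyperplane, and so is finite. The number of zeros, with multiplicity, is the top Chern number of $\Omega^1(\log D)$. In terms of the hyperplane class $z$, the total Chern class is
$$\frac{(1-z)^{k+1}}{(1-z)^{k+1}(1-d\cdot z)(1-(d+1)z)} .$$
The coefficient of $z^k$ is $(d+1)^{k+1}-d^{k+1}$.
\end{proof}

\begin{lemma}\label{twoblock}
Let $X<0$, and split $\{0,\dots,k\}$ into two nonempty blocks $J_0,J_1$. At most three critical rays of $\cale$ are constant on both blocks.
\end{lemma}

\begin{proof}
Let $u_j=b$ on $J_0$ and $u_j=1$ on $J_1$. Put $q_i=|J_i|$, $\omega_i=Y^{-1}\sum_{j\in J_i}w_j$ and $\kappa_i=q_i+\omega_i$. For a real variable $m$ define the affine functions
$$m_0=m,\qquad m_1=d-m,\qquad z_i=m_i+q_i,\qquad \tau_i=m_i-\omega_i .$$
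Let $\mathsf m(b)=b\,\partial_b\log h_d$. Sum the equations $u_j\partial_j\cale=0$ over each block and use \eqref{hid}. At $m=\mathsf m(b)$ we obtain
$$-X\frac{h_d}{h_{d+1}}\,bz_0=Y\tau_0,\qquad -X\frac{h_d}{h_{d+1}}\,z_1=Y\tau_1 .$$
So at a critical point $\tau_0,\tau_1>0$ and $b=\tau_0z_1/(\tau_1z_0)$. This function of $m$ has logarithmic derivative $\kappa_0/(\tau_0z_0)+\kappa_1/(\tau_1z_1)>0$, and it maps the interval $\{\tau_0,\tau_1>0\}$ onto $(0,\infty)$. Let $m(b)$ be its inverse. It suffices to show that $g=m(b)-\mathsf m(b)$ has at most three positive zeros.

The polynomial $h_d=\sum_i\binom{i+q_0-1}{i}\binom{d-i+q_1-1}{d-i}b^i$ satisfies the hypergeometric equation
$$\mathsf D(d+q_1-\mathsf D)h_d=b(\mathsf D+q_0)(d-\mathsf D)h_d,\qquad \mathsf D=b\,\partial_b .$$
Equivalently, $b(b-1)\mathsf m'=\mathcal R(b,\mathsf m)$, where $\mathcal R(b,m)=bz_0m_1-z_1m_0$. Hence
$$b(b-1)g'+e(b)\,g=\mathcal C(b):=b(b-1)m'-\mathcal R(b,m(b)).$$
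Here $e$ is minus the difference quotient of $\mathcal R(b,\cdot)$ at $m(b)$ and $\mathsf m(b)$. It is analytic, and $e(1)=k+1$ because $\mathcal R(1,m)=q_0d-(k+1)m$. So there is an integrating factor $\mathcal I$, equal to $(b-1)^{k+1}$ times a positive analytic function, with
$$(\mathcal Ig)'=\frac{\mathcal I\,\mathcal C}{b(b-1)}.$$
Counting multiplicities, Rolle's theorem shows that $g$ has at most as many positive zeros as $\mathcal C$. Finally, as a function of $m$,
$$\mathcal C=\frac{\tau_0z_1(\kappa_1\tau_0-\kappa_0\tau_1)}{\kappa_0\tau_1z_1+\kappa_1\tau_0z_0}-\frac{z_1(\omega_1\tau_0-\omega_0\tau_1)}{\tau_1}.$$
This is a positive function times a polynomial of degree at most $3$ in $m$, and that polynomial is nonzero at $\tau_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}(4)]
For $d=1$ use part (3), and for $k=1$ use Lemma \ref{twoblock}. Let $\bfw=(1,\dots,1)$. The coordinates of a critical point are positive zeros of $s\psi(s)-1$. By Lemma \ref{descartes} and Descartes' rule there are at most two such zeros. So a critical ray is either $(1,\dots,1)$ or is constant on the blocks of one of the $2^k-1$ partitions into two blocks. The ray $(1,\dots,1)$ is critical by symmetry, so each partition contributes at most two further rays. Thus $\caln\leq1+2(2^k-1)$.
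\end{proof}

\begin{remark}
By part (2), the bound in (4) is attained. We do not know whether it holds for all $d$, $k$ and $\bfw$.
\end{remark}

\subsection{The $S^3_\bfw$-Join}
For $k=1$ the count can be completed. Thresholds in special cases appear in \cite{Leg11,BT14,BT20}. Put $\nu_m=2d+1-2m$ and, for $y\neq0$,
$$\Lambda(y)=(d+1)\,\frac{\sum_{m=0}^d(m+1)\bigl(w_1e^{\nu_my}-w_0e^{-\nu_my}\bigr)}{\sum_{m=0}^dm(m+1)\sinh(\nu_my)},\qquad a_*=\inf_{y<0}\Lambda(y).$$

\begin{theorem}\label{k1}
Let $k=1$, $w_0\geq w_1$ and $a=l^\infty A_N/l^0$. Then $\caln=1$ for $a<a_*$ and $\caln=3$ for $a>a_*$. For $a=a_*$ we have $\caln=2$ if $w_0>w_1$, and $\caln=1$ if $\bfw=(1,1)$. In the latter case $a_*=2(2d+3)/d$.
\end{theorem}

\begin{proof}
For $u=(b,1)$, expanding $h_dh_{d+1}\,b\,\partial_0\cale$ gives
$$\sum_{m=0}^d(m+1)\Bigl[\Bigl(\frac{am}{2(d+1)}-w_0\Bigr)b^m-\Bigl(\frac{am}{2(d+1)}-w_1\Bigr)b^{2d+1-m}\Bigr].$$
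So $b=1$ is critical exactly when $w_0=w_1$, and $b=e^{2y}\neq1$ is critical exactly when $\Lambda(y)=a$. Write
$$\frac{\Lambda(y)}{d+1}=2w_1\frac{\sum(m+1)\sinh\nu_my}{\sum m(m+1)\sinh\nu_my}-(w_0-w_1)\frac{\sum(m+1)e^{-\nu_my}}{\sum m(m+1)\sinh\nu_my}.$$
For $y>0$ the second quotient is decreasing. The first is the reciprocal of the mean of $m$ for the weights $(m+1)\sinh\nu_my$. The logarithmic derivative $\nu_m\coth\nu_my$ of these weights is strictly decreasing in $m$, so the mean is strictly decreasing in $y$. Hence $\Lambda$ is strictly increasing on $(0,\infty)$, and it tends to $+\infty$.

If $\bfw=(1,1)$, then $\Lambda$ is even with limit $2(2d+3)/d$ at $0$, and the result follows. If $w_0>w_1$, then $\Lambda(0^+)=-\infty$, so there is exactly one solution with $y>0$. On $(-\infty,0)$ the function $\Lambda$ tends to $+\infty$ at both ends. So the number of solutions with $y<0$ is zero for $a<a_*$ and at least two for $a>a_*$. By Theorem \ref{count}(4) it is never more than two. This also forces the minimum $a_*$ to be attained only once.
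\end{proof}

\section{Relation with K-stability}
Collins and Sz\'ekelyhidi \cite{CS18} proved that the polarized cone of a cscS manifold is K-semistable. Conversely, K-semistability applied to product test configurations forces the Futaki invariant to vanish. So Theorem \ref{main} gives

\begin{corollary}
Suppose that $M_{\bfl,\bfw}$ is smooth. A ray in $\gt^+_\bfw$ is cscS if and only if its polarized cone is K-semistable.
\end{corollary}

When $k=1$ and $A_N\geq0$, every ray of the $\bfw$-cone is extremal \cite{BT19}. For related positive results on projective bundles over curves see \cite{Jub26}. In general, rays with nonzero Futaki invariant need not be extremal, even when $M$ is a round sphere.

\begin{theorem}\label{nonext}
Let $k\geq2$. For every sufficiently large $d$, and then every sufficiently large $W$, the $\bfw$-cone of the smooth join $S^{2d+1}\star_{(1,1)}S^{2k+1}_\bfw$ with $\bfw=(1,W,1,\dots,1)$ contains an open set of rays that are not extremal.
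\end{theorem}

\begin{proof}
Here $a=d+1$ and the join is toric. The moment polytope of $\xi_\bfv$ is
$$Q=\Bigl\{(x,y)\in\Delta\times\bbr^{d+1}_{\geq0}:\ \sum_i y_i=p(x)\Bigr\},$$
with labels $x_j/v_j$ and $y_i$. The projection to $\Delta$ sends the volume of $Q$ to $p^d\,dx/d!$, and twice its boundary measure to $d\mu/d!$.

Suppose that $\xi_\bfv$ is extremal. Then $s^T$ is affine on $Q$, and by \eqref{ibp} it is determined by the labelled polytope. So it is symmetric in the $y_i$, and hence is a function of $x$ alone. Let $\Pi$ be the orthogonal projection of $L^2(\Delta,p^d\,dx)$ onto the affine functions. Applying \eqref{ibp} on $Q$ to $\phi-\Pi\phi$ gives
\begin{equation}\label{nec}
\int(\phi-\Pi\phi)\,d\mu\geq0
\end{equation}
for all smooth convex $\phi$ on $\Delta$, and by approximation for all continuous convex $\phi$. We will violate \eqref{nec} with $\phi=\max(x_2-\frac12,0)$.

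First replace $p^d$ by the weight $\varrho=e^{-T(x_1+\dots+x_k)}$ with $T$ large, and define $\Pi$ accordingly. Let $\ell$ be the affine function such that
$$\int_\Delta\chi\,\ell\varrho\,dx=\int_{\Delta_1}\chi\varrho\,dx^{(1)}\qquad\text{for all affine }\chi .$$
On the whole orthant $\{x_1,\dots,x_k\geq0\}$ the solution of the same problem is $\ell_\infty=T(2-Tx_1)$. Truncating to $\Delta$ changes the integrals by $O(T^Ce^{-T})$ for some $C$, and the inverse Gram matrix of $1,x_1,\dots,x_k$ is $O(T^C)$. So, after enlarging $C$, we have $\ell=\ell_\infty+O(T^Ce^{-T})$ on $\Delta$. Also $\int\phi\varrho\,dx=O(e^{-T/2})$, and
$$\int_0^s\ell_\infty e^{-Tx_1}dx_1=1-(1-Ts)e^{-Ts}.$$
Integrating first in $x_1$, we find
\begin{align*}
\int_{\Delta_1}(\phi-\Pi\phi)\varrho\,dx^{(1)}&=\int_{\Delta_1}\phi\varrho\,dx^{(1)}-\int_\Delta\phi\,\ell\varrho\,dx\\
&=e^{-T}\int_{\Delta_1}\phi\,(1-Tx_0)\,dx^{(1)}+O(T^Ce^{-3T/2}).
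\end{align*}
This is negative for large $T$. Fix such a $T$.

Now take $u=(1,1-T/d,\dots,1-T/d)$. Then $p^d\to\varrho$ uniformly as $d\to\infty$, so $\int_{\Delta_1}(\phi-\Pi\phi)p^d\,dx^{(1)}<0$ for large $d$. Fix such a $d$ and put $v_j=w_j/u_j$. In \eqref{nec} this negative term has coefficient $2W/u_1$, while all other terms are independent of $W$. So \eqref{nec} fails for large $W$. Its failure is an open condition on $\bfv$.
\end{proof}

\section{Applications}
\subsection{Sphere Bundles}
If $M$ is regular and $l^\infty=1$, the join is a sphere bundle over $N$. Theorem \ref{main} then gives

\begin{corollary}
Let $L$ be an ample line bundle on a compact complex manifold $N$, and suppose that $c_1(L)$ contains a K\"ahler metric of constant scalar curvature. For any positive integers $b_0,\dots,b_k$, the unit sphere bundle of $L^{-b_0}\oplus\dots\oplus L^{-b_k}$ carries a cscS metric.
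\end{corollary}

These are the colinear fiber joins over $(N,L)$. Among them, the main theorem of \cite{BT23} covers those for which the $b_j$ take at most two values and the scalar curvature is nonnegative.

\subsection{Sasaki--Einstein Metrics}
Suppose that $N$ is positive K\"ahler--Einstein and that $l^\infty A_N=l^0|\bfw|$. Then the contact bundle of the join has vanishing real first Chern class, so every cscS structure on it is transversely Einstein. Here $Y=0$. The unique cscS ray in the $\bfw$-cone is determined by
$$\frac{u_j\,\partial_jh_{d+1}(u)}{(d+1)\,h_{d+1}(u)}=\frac{w_j}{|\bfw|},\qquad j=0,\dots,k,$$
and it has $s^T>0$. Thus \eqref{U} gives, after a transverse homothety, an explicit Sasaki--Einstein metric. For $k=1$ these equations reduce to the polynomial equation of \cite[Section 4]{BT19}.

\subsection{Examples in Dimension $7$}
\begin{example}
Consider the smooth joins $S^3\star_\bfl S^5$ with $\bfw=(1,1,1)$, and put $A=l^\infty/l^0$, so that $a=2A$. As in the proof of Theorem \ref{count}(4), every critical ray is a permutation of some $u=(b,1,1)$. The critical point equation becomes
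$$(b-1)\bigl(b^2-(A-5)b+3\bigr)=0 .$$
So $\caln=1$ for $A<5+2\sqrt3$, $\caln=4$ for $A=9$, and $\caln=7$ for all other rational $A>5+2\sqrt3$. For $\bfl=(2,17)$ all seven cscS rays are quasi-regular. They are given by $\bfv=(1,1,1)$ and the permutations of $(1,2,2)$ and $(2,3,3)$. Theorem \ref{main} can be applied again to each of these structures.
\end{example}

\end{document}
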